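\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathcal{E}}
\def\B{\mathcal{B}}
\def\ve{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Standing waves with general nonlinearities]{Standing Waves for Schr\"odinger Equations with Kato--Rellich Potentials and General Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the existence of positive standing waves for the nonlinear Schr\"odinger equation with an attractive Kato--Rellich potential, a frequency below the spectrum, and a nonlinearity satisfying the Berestycki--Lions condition in its one-dimensional form. We assume no Ambrosetti--Rabinowitz, non-resonance or Landesman--Lazer condition, and nothing about the derivatives of the potential. The nonlinearity may cross the essential spectrum. If the potential has at most Coulomb singularities, any Sobolev-subcritical growth is allowed. We also show that, on every smooth bounded domain, subcritical growth and the mountain pass geometry alone give a positive solution when the nonlinearity is autonomous. This fails if it depends on $x$. The solutions are obtained by minimizing the energy on the boundary of the basin of attraction of zero for the parabolic semiflow, and are bounded by estimates for stable solutions.
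\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge 2$. A standing wave $\psi(x,t)=e^{-i\lambda t}u(x)$ with a positive profile satisfies
$$
i\psi_t=-\Delta\psi+V(x)\psi-f(|\psi|)\frac{\psi}{|\psi|},\quad x\in\R^N,
$$
exactly when $u$ solves
$$
-\Delta u+V(x)u-\lambda u=f(u),\quad x\in\R^N. \leqno{(E)_\lambda}
$$
We put $f(s)=0$ for $s<0$ and $F(s):=\int_0^sf$, and we denote the energy by
$$
\E(u):=\frac12\int\big(|\nabla u|^2+(V-\lambda)u^2\big)\,dx-\int F(u)\,dx .
$$

For constant $V>\lambda$ and subcritical $f$, Berestycki and Lions \cite{BL} found the right hypothesis: the energy has to take a negative value (see \cite{BGK} for $N=2$). For nonconstant $V$, the existence theorems known to us add a hypothesis whose role is to bound approximate solutions. These hypotheses are of three kinds.

The first kind is a global structure condition on $f$, such as that of Ambrosetti and Rabinowitz \cite{AR,R}, or an asymptotic slope together with a sign condition on $sf(s)-2F(s)$ \cite{JT1}. The second kind appears in the Conley index approach of Prizzi \cite{P} and of \'Cwiszewski and Kokocki \cite{CK1,CK2}. It admits singular potentials, but the nonlinearity has to stay away from the essential spectrum, and a non-resonance, Landesman--Lazer or sign condition is needed. The third kind restricts $x\cdot\nabla V$, so that the Pohozaev identity can be used; see Jeanjean and Tanaka \cite{JT3}, Azzollini and Pomponio \cite{AP}, and the recent paper \cite{HLLZ}. Without such hypotheses, the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{J} gives solutions for almost every value of a parameter, but does not tell whether a given equation is solvable.

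We assume that $V$ is a Kato--Rellich potential with a limit $\varrho\in\R$ at infinity:
$$
\left\{\begin{gathered}
V=V_\infty+V_0,\quad V_\infty\in L^\infty(\R^N),\quad V_\infty(x)\to\varrho\ \text{ as } |x|\to\infty,\\
V_0\in L^p(\R^N)\ \text{ for some finite } p \text{ with } p\ge2 \text{ and } p>N/2 .
\end{gathered}\right.\leqno{(K\!R)}
$$
We call $V$ \emph{attractive} if one of the following holds:
\begin{itemize}
\item[$(A1)$] $V\le\varrho$ almost everywhere;
\item[$(A2)$] for every $\ve>0$, we have $\varrho-V(x)\ge e^{-\ve|x|}$ for a.e.\ $x$ outside some ball.
\end{itemize}
The conditions on the nonlinearity are:
\begin{itemize}
\item[$(f1)$] $f\in C^1([0,\infty))$, $f(0)=f'(0)=0$, and $f(s)/s$ is bounded from below;
\item[$(f2)$] $f^+(s)=o(s^{(N+2)/(N-2)})$ as $s\to\infty$ if $N\ge3$, and $f^+$ has polynomial growth if $N=2$;
\item[$(f3)$] either
\begin{itemize}
\item[(a)] $\sup_{s>0}2F(s)/s^2<\varrho-\lambda$, or
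\item[(b)] the equation $2F(s)=(\varrho-\lambda)s^2$ has a least positive root $\zeta$, and $f(\zeta)>(\varrho-\lambda)\zeta$.
\end{itemize}
\end{itemize}
Condition $(f3)$(b) is the necessary and sufficient condition of \cite[Theorem 5]{BL} for a solitary wave on the line. It involves only the values of $f$ on $[0,\zeta]$, and it implies that $\E$ takes negative values (see Section 5).

\begin{theorem}\label{th1}
Let $V$ be an attractive potential satisfying $(K\!R)$ and let $\lambda<\inf\sigma(-\Delta+V)$. Assume that $f$ satisfies $(f1)$, $(f3)$ and
$$
f(s)\le C(1+s^q)\quad\text{for some } q>1 \text{ with } (N-2)q<N .
$$
If $\E$ takes a negative value on $H^1(\R^N)$, then $(E)_\lambda$ has a positive solution $u\in H^2(\R^N)\cap L^\infty(\R^N)$.
\end{theorem}

\noindent Theorem \ref{th1} applies in particular to globally Lipschitz nonlinearities, as considered in \cite{CK1,CK2}. For autonomous $f$, the restrictions involving the essential spectrum in those papers force $\sup f(s)/s<\varrho-\lambda$, which is a special case of $(f3)$(a). For asymptotically linear $f$ and bounded $V$, case (a) is treated in \cite{JT1}. The main new case is (b), in which the equation has solitary waves at spatial infinity. The quotient $f(s)/s$ may then oscillate across any part of the spectrum, and $sf(s)-2F(s)$ may change sign.

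For bounded potentials, and for the Coulomb potentials of molecules, we reach the Sobolev exponent.

\begin{theorem}\label{th2}
Let $N\ge 3$, let $V$ and $\lambda$ be as in Theorem \ref{th1}, and assume that
\begin{equation}\label{coul}
|V(x)|\le C\Big(1+\sum_{j=1}^k|x-a_j|^{-1}\Big)
\end{equation}
for some points $a_1,\dots,a_k\in\R^N$. If $f$ satisfies $(f1)$--$(f3)$ and $\E$ takes a negative value, then $(E)_\lambda$ has a positive solution $u\in H^2(\R^N)\cap L^\infty(\R^N)$.
\end{theorem}

\noindent Since $(2F(s)/s^2)'=2(sf(s)-2F(s))/s^3$, we obtain the following criterion.

\begin{corollary}
Let $V$ and $f$ satisfy the assumptions of Theorem \ref{th1} or \ref{th2} that do not involve $\lambda$. Suppose that $sf(s)>2F(s)$ on some interval $(0,s_0)$, where $0<s_0\le\infty$. Then $(E)_\lambda$ has a positive solution whenever
$$
\varrho-\lim_{s\to s_0}2F(s)/s^2<\lambda<\inf\sigma(-\Delta+V).
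$$
\end{corollary}

On a bounded domain the same method needs neither $(f3)$ nor differentiability of $f$.

\begin{theorem}\label{th3}
Let $\Omega\subset\R^N$ be a smooth bounded domain, let $V\in L^\infty(\Omega)$, and let $\mu_1$ be the first Dirichlet eigenvalue of $-\Delta+V$. Let $f\in C([0,\infty))$ satisfy $(f2)$ and
$$
-\infty<\liminf_{s\to0^+}\frac{f(s)}{s}\le\limsup_{s\to0^+}\frac{f(s)}{s}<\mu_1 .
$$
Assume that $\int_\Omega(|\nabla\underline u|^2+V\underline u^2-2F(\underline u))\,dx<0$ for some $0\le\underline u\in C_c^\infty(\Omega)$, which is the case if $\liminf_{s\to\infty}f(s)/s>\mu_1$. Then the problem
\begin{equation}\label{dir}
-\Delta u+V(x)u=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
has a positive weak solution $u\in C^1(\overline\Omega)$.
\end{theorem}

\noindent For $V=0$, de Figueiredo, Lions and Nussbaum \cite{FLN} and Lions \cite{L1} proved existence under additional hypotheses, such as convexity of $\Omega$ or a structure condition on $f$. The question whether these are needed goes back to those papers. Later work has replaced the Ambrosetti--Rabinowitz condition by weaker structure conditions (see e.g.\ \cite{MS}). Theorem \ref{th3} shows that no replacement is needed. The theorem is false for nonlinearities $f(x,s)$, even those lying between two multiples of a subcritical power (see Remark \ref{ex}).

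Theorems \ref{th1} and \ref{th2} leave three cases open. They say nothing about repulsive potentials, nor about the frequencies $\lambda\ge\inf\sigma(-\Delta+V)$ allowed in \cite{CK1,CK2}. They also omit the frequencies at which $(f3)$ fails. This can happen only if $\varrho-\lambda$ is the supremum or a critical value of $2F(s)/s^2$, so these frequencies lie in an explicit null set determined by $f$ and $\varrho$.

Like \cite{P,CK1}, we use the parabolic semiflow, but we do not try to bound all of its bounded orbits. For a truncated problem on a large torus, we select an equilibrium $u$ of least energy on the boundary of the basin of attraction of zero. Every function below $u$ has nonnegative energy, and $u$ is stable in at least one of any two disjoint regions. These two properties exclude both ways in which the approximations could be unbounded. Tall peaks are excluded by a version of an estimate of Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}. Spreading over a large region is excluded because a stable solution is nearly one-dimensional at most points, which makes its energy comparable to its squared norm. Both estimates are uniform with respect to the derivatives of the potential.

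Section 2 contains the selection of the equilibrium. Section 3 collects linear estimates and constructs the approximating potentials. The two estimates for stable solutions are proved in Section 4. Theorems \ref{th1} and \ref{th2} are proved in Section 5, and Theorem \ref{th3} in Section 6.

\section{Preliminaries on the basin of attraction}

We write $B_r(y)$ for open balls and $B_r:=B_r(0)$. A solution of
\begin{equation}\label{gen}
-\Delta u=h(u)+b(x)u
\end{equation}
is \emph{stable} in an open set $U$ if $\int(h'(u)+b)\phi^2\le\int|\nabla\phi|^2$ for every Lipschitz function $\phi$ with compact support in $U$.

In this section $D$ is a flat torus, or a smooth bounded domain with the Dirichlet condition. We assume that $b\in C^\infty(\overline D)$, that the first eigenvalue $\mu_0$ of $-\Delta-b$ is positive, and that $h\in C^1(\R)$ has compact support contained in $[0,\infty)$. Let $\phi_0>0$ be the first eigenfunction, let $H(s):=\int_0^sh$, and put
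$$
\E_D(u):=\frac12\int_D(|\nabla u|^2-bu^2)\,dx-\int_DH(u)\,dx .
$$
Fix $r>N$ and a fractional power space $X$ of $-\Delta-b$ in $L^r(D)$ that embeds into $C^1(\overline D)$. It contains all functions in $W^{2,r}(D)$ that satisfy the boundary condition. The equation
$$
u_t=\Delta u+bu+h(u)
$$
generates a continuous global semiflow $\Phi$ on $X$, which preserves order by the comparison principle. Since $h$ is bounded and $\mu_0>0$, all orbits are relatively compact and the set of equilibria is compact. The energy does not increase along orbits, and $\omega$-limit sets consist of equilibria. Since $h'(0)=0$, zero is asymptotically stable. For these facts see \cite[Chapters 3--5]{He}.

The boundary of a basin of attraction is a classical source of unstable equilibria (see \cite{L2} and \cite{QS}). Part (iii) below is analogous to Hofer's index bound for mountain pass points \cite{Ho}.

\begin{proposition}\label{basin}
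If $\E_D$ takes a negative value on $X$, then \eqref{gen} has a positive solution $u\in X\cap C^2(\overline D)$ such that:
\begin{itemize}
\item[(i)] $\E_D(u)\le\max\E_D\circ\gamma$ for every path $\gamma:[0,1]\to X$ with $\gamma(0)=0$ and $\E_D(\gamma(1))<0$;
\item[(ii)] $\E_D(v)\ge0$ for every $v\in X$ with $v\le u$;
\item[(iii)] $u$ is stable in at least one of any two disjoint open subsets of $D$.
\end{itemize}
\end{proposition}

\begin{proof}
The basin $\B:=\{v\in X\mid\Phi_t(v)\to0\}$ is open, and $\E_D\ge0$ on $\overline\B$. Both $\overline\B$ and $X\setminus\B$ are positively invariant, hence so is $\partial\B$. We also have
\begin{equation}\label{down}
v\in X,\ \ w\in\B,\ \ v\le w\quad\Longrightarrow\quad v\in\B .
\end{equation}
Indeed, $v\ge-C\phi_0$ for some $C>0$, and comparison gives $-Ce^{-\mu_0t}\phi_0\le\Phi_t(v)\le\Phi_t(w)$. Thus the $\omega$-limit set of $v$ is $\{0\}$.

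Every path as in (i) meets $\partial\B$. The $\omega$-limit set of any $v\in\partial\B$ contains an equilibrium that lies in $\partial\B$ and has energy at most $\E_D(v)$. By the compactness of the set of equilibria, $\E_D$ attains its minimum over $\partial\B$ at an equilibrium $u$. This gives (i). We have $u\ne0$ because $0\in\B$. Testing the equation with $u^-$ gives $u\ge0$, and the strong maximum principle gives $u>0$.

Let $\phi_1>0$ and $\phi_2$ be the first two eigenfunctions of $-\Delta-b-h'(u)$. Let $v\le u$ and $\tau>0$. Every $w\in X$ close enough to $u$ satisfies $w\ge u-\tau\phi_1$; on a domain this uses the Hopf lemma. Since $u\in\overline\B$, \eqref{down} gives $v-\tau\phi_1\in\B$. Letting $\tau\to0$, we obtain (ii).

If (iii) fails, then the first two eigenvalues are negative. For small $\tau>0$, the energy is then less than $\E_D(u)$ on the circle
$$
\{u+\tau(\phi_1\cos\theta+\phi_2\sin\theta)\mid\theta\in[0,2\pi]\}.
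$$
This circle contains $u-\tau\phi_1\in\B$. It also contains $u+\tau\phi_1$, which is not in $\B$ by \eqref{down}. Hence it meets $\partial\B$, contrary to the choice of $u$.
\end{proof}

\begin{remark}\label{one}
Let $u_n$ be solutions with property (iii). Suppose that they are defined either on a fixed domain $U$, or on tori whose sides tend to infinity, in which case we lift them to $U=\R^N$. Then, along a subsequence, every point of $\overline U$, with at most one exception $x_*$, has a neighborhood $O$ such that $u_n$ is stable in $O\cap U$ for all large $n$. Indeed, if a point $x_*$ has no such neighborhood, choose $n_k\to\infty$ with $u_{n_k}$ unstable in $B_{1/k}(x_*)\cap U$, and apply (iii).
\end{remark}

\section{Properties of the Schr\"odinger operator}

We use the following classical local estimates. The constants $C$ depend only on $N$, on the radius and the exponents, and on a bound for $\|b\|_{L^p}$.

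\begin{lemma}\label{loc}
Let $b\in L^p(B_{2\rho})$ with $p>N/2$, and let $0\le u\in H^1(B_{2\rho})$.
\begin{itemize}
\item[(i)] If $-\Delta u\le bu$, then $\sup_{B_\rho}u\le C\|u\|_{L^1(B_{2\rho})}$.
\item[(ii)] If $-\Delta u\ge bu$, $t\ge1$ and $(N-2)t<N$, then $\|u\|_{L^t(B_\rho)}\le C\inf_{B_\rho}u$.
\item[(iii)] If $-\Delta u=bu$ and $p\ge2$, then
$$
\|u\|_{L^\infty(B_\rho)}+\|u\|_{W^{2,p}(B_\rho)}+\|\nabla u\|_{L^4(B_\rho)}\le C\|u\|_{L^2(B_{2\rho})}.
$$
\item[(iv)] Let $f$ be continuous and satisfy $(f2)$, with $f^+(s)=O(s)$ as $s\to0$. If $-\Delta u\le bu+f^+(u)$, then $\sup_{B_\rho}u$ is bounded in terms of the above data, $f$, and a bound for $\|u\|_{H^1(B_{2\rho})}$.
\end{itemize}
\end{lemma}

Parts (i) and (ii) are the local maximum principle and the weak Harnack inequality (see \cite{T}). Part (iii) follows from (i), the Calder\'on--Zygmund estimate, and $\|\nabla u\|_{L^4}^2\le C\|u\|_{L^\infty}\|u\|_{H^2}$. For (iv) with $N\ge3$, write $f^+(u)\le(\ve u^{4/(N-2)}+C_\ve)u$. The first coefficient is as small as we wish in $L^{N/2}$, so the Brezis--Kato iteration \cite{BK} bounds $u$ in $L^t(B_{3\rho/2})$ for every finite $t$. For $N=2$, this bound is the Sobolev inequality. In both cases (i) then applies.

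Now let $V$ satisfy $(K\!R)$ and let $\lambda<\inf\sigma(-\Delta+V)$. The operator $-\Delta+V$ is self-adjoint on $H^2(\R^N)$ and its essential spectrum is $[\varrho,\infty)$. Hence $\lambda<\varrho$, and we put
$$
\kappa^2:=\varrho-\lambda,\qquad W:=\varrho-V,\qquad g(s):=f(s)-\kappa^2s,\qquad G(s):=F(s)-\tfrac12\kappa^2s^2 .
$$
Then $(E)_\lambda$ reads $-\Delta u=g(u)+Wu$.

For $n\ge4$, let $W_n\in C_c^\infty(\R^N)$ be the standard mollification of $W\mathbf 1_{B_{n/2}}$ at scale $1/n$. We regard $W_n$ also as a function on the torus $\T_n:=\R^N/(2n\mathbb Z)^N$, whose points we represent in $[-n,n]^N$. By $(K\!R)$,
\begin{equation}\label{Wconv}
\sup_{y\in\R^N}\|W_n-W\|_{L^p(B_1(y))}\to0 .
\end{equation}
Moreover, there is a bounded function $\omega$, independent of $n$, such that
\begin{equation}\label{Wtail}
\|W_n\|_{L^p(B_1(y))}\le\omega(|y|)\ \text{ for } y\in\T_n,\qquad \omega(R)\to0\ \text{ as }R\to\infty .
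\end{equation}
If \eqref{coul} holds, then the $W_n$ satisfy a bound of the same form, uniformly in $n$.

\begin{lemma}\label{form}
{\rm(i)} For every $\ve>0$ there are $R,C>0$ such that, for large $n$ and all $u\in H^1(\T_n)$,
$$
\int_{\T_n}|W_n|u^2\le\ve\|u\|_{H^1(\T_n)}^2+C\|u\|_{L^1(B_R)}^2 .
$$
{\rm(ii)} There is $c_0>0$ such that, for large $n$ and all $u\in H^1(\T_n)$,
$$
\int_{\T_n}\big(|\nabla u|^2+(\kappa^2-W_n)u^2\big)\ge c_0\|u\|_{H^1(\T_n)}^2 .
$$
\end{lemma}

\begin{proof}
Since $p>N/2$, the embedding $H^1(B_1)\subset L^{2p/(p-1)}(B_1)$ is compact. So, for every $\ve>0$,
\begin{equation}\label{ehr}
\int_{B_1(y)}|b|u^2\le\|b\|_{L^p(B_1(y))}\big(\ve\|u\|_{H^1(B_1(y))}^2+C_\ve\|u\|_{L^1(B_1(y))}^2\big).
\end{equation}
Summing over a cover with bounded overlap and using \eqref{Wtail}, we obtain (i).

By \eqref{ehr} and $\lambda<\inf\sigma(-\Delta+V)$, the form of $-\Delta+\kappa^2-W$ is coercive on $H^1(\R^N)$. In view of \eqref{Wconv}, there is $\theta\in(0,1)$ such that, for large $n$,
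$$
\int W_nv^2\le\theta\int(|\nabla v|^2+\kappa^2v^2),\quad v\in H^1(\R^N).
$$
Apply this to $v=\chi u$, where $\chi\in C_c^\infty(B_n)$, $0\le\chi\le1$, $\chi=1$ on $\supp W_n$ and $|\nabla\chi|\le C/n$. This gives (ii).
\end{proof}

\section{Estimates for stable solutions}

The first estimate will exclude tall peaks. For $b=0$ and $h\ge0$ it is proved in \cite{CFRS}, starting from an inequality of Sternberg and Zumbrun \cite{SZ}, and we follow that proof. The additional point is that the constant does not involve $\nabla b$.

\begin{proposition}\label{stab1}
Let $h\in C^1(\R)$ and $b\in C^\infty(\overline B_2)$, with $|b|\le\Lambda$ and $h(s)\ge-\Lambda s$ for $s\ge0$. If $0\le u\in C^2(\overline B_2)$ is a stable solution of \eqref{gen} in $B_2$, then
$$
\|u\|_{H^1(B_1)}\le C(N,\Lambda)\|u\|_{L^1(B_2)} .
$$
\end{proposition}

\begin{proof}
Put $K:=\|u\|_{H^1(B_2)}^2$ and $z:=|\nabla u|$, and fix $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$. Since $\Delta u\le2\Lambda u$, we have
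\begin{equation}\label{lap}
|\Delta u|\le4\Lambda u-\Delta u .
\end{equation}
Multiplying by $u\eta^2$ and integrating by parts gives $\int u|\Delta u|\eta^2\le CK$.

The derivatives $u_i$ satisfy $-\Delta u_i=h'(u)u_i+\partial_i(bu)$ weakly. We test this with $u_i\eta^2$ and sum over $i$:
$$
\int|D^2u|^2\eta^2+2\int z\eta\,\nabla z\cdot\nabla\eta=\int h'(u)z^2\eta^2-\int bu\,\dv(\eta^2\nabla u).
$$
The last integral is at most $CK$ in absolute value. Stability with $\phi=z\eta$ gives
$$
\int h'(u)z^2\eta^2\le\int|\nabla z|^2\eta^2+2\int z\eta\,\nabla z\cdot\nabla\eta+CK .
$$
Hence the function $S:=(|D^2u|^2-|\nabla z|^2)^{1/2}$ satisfies $\int S^2\eta^2\le CK$.

At a point where $z\ne0$, use an orthonormal basis with $e_N=\nabla u/z$. Then $S^2=\sum_{j<N}\sum_iu_{ij}^2$, so every second derivative other than $u_{NN}$ is bounded by $S$. Therefore, almost everywhere,
$$
|\dv(z\nabla u)-2z\Delta u|\le CzS,\qquad z|D^2u|\le z|\Delta u|+CzS .
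$$
Integrating the first relation against $\eta^2$ gives $|\int z\,\Delta u\,\eta^2|\le CK$. By \eqref{lap}, it follows that $\int z|\Delta u|\eta^2\le CK$. The second relation now yields
\begin{equation}\label{w11}
\|z\nabla u\|_{W^{1,1}(B_1)}\le CK .
\end{equation}

We claim that, for every $\ve>0$,
\begin{equation}\label{interp}
\|u\|_{H^1(B_1)}\le\ve\|u\|_{H^1(B_2)}+C(\ve,N,\Lambda)\|u\|_{L^1(B_2)} .
\end{equation}
Otherwise there are solutions $u_k$ as in the statement, with $h$ and $b$ depending on $k$, such that $\|u_k\|_{H^1(B_2)}=1$, $\|u_k\|_{H^1(B_1)}\ge\ve$ and $u_k\to0$ in $L^1(B_2)$. By \eqref{w11}, a subsequence of $|\nabla u_k|\nabla u_k$ converges in $L^1(B_1)$. Since $|\xi-\xi'|^2\le2\big||\xi|\xi-|\xi'|\xi'\big|$ for $\xi,\xi'\in\R^N$, the corresponding gradients converge in $L^2(B_1)$. Thus $u_k\to0$ in $H^1(B_1)$ along the subsequence, a contradiction.

It remains to absorb the first term on the right of \eqref{interp}. Put
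$$
\Theta(y,r):=r^{N/2}\Big(\int_{B_r(y)}(r^2|\nabla u|^2+u^2)\Big)^{1/2},\qquad \Theta^*:=\sup\{\Theta(y,r)\mid B_{2r}(y)\subset B_2\}<\infty .
$$
For $r\le1$, the rescaling $u(y+r\,\cdot)$ preserves the hypotheses. So \eqref{interp} gives
$$
\Theta(y,r)\le\ve\,\Theta(y,2r)+C_\ve\|u\|_{L^1(B_2)}\quad\text{if } B_{2r}(y)\subset B_2 .
$$
For such $y$ and $r$, cover $B_r(y)$ by at most $C(N)$ balls $B_{r/4}(y_i)$ with $y_i\in B_r(y)$. Then $\Theta(y_i,r/2)\le\Theta^*$, and we obtain $\Theta^*\le C(N)(\ve\Theta^*+C_\ve\|u\|_{L^1(B_2)})$. Choosing $\ve$ small completes the proof.
\end{proof}

The second estimate will exclude spreading. Assume $(f1)$ and $(f3)$(b), and fix $0<\zeta_1<\zeta<\zeta_2$ such that $g>0$ on $[\zeta_1,\zeta_2]$. Then, for some $\alpha>0$,
\begin{equation}\label{Gneg}
G(s)\le-\alpha s^2\ \text{ for } s\in[0,\zeta_1],\qquad G(\zeta_2)>0 .
\end{equation}
In the proof we divide $\nabla u$ by a positive solution of the linearized equation. This device comes from work on De Giorgi's conjecture \cite{BCN,AC}.

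\begin{proposition}\label{stab2}
Given $M,R_*>0$, there are $C_0,R_1>0$ with the following property. Let $R\ge R_1$, let $b\in C^\infty(\overline B_{4R})$ satisfy $\|b\|_{L^p(B_{4R})}\le R^{-2}$, and let $u$ be a stable solution of $-\Delta u=g(u)+bu$ in $B_{4R}$. Suppose that
\begin{equation}\label{noplat}
0\le u\le M,\qquad \min\nolimits_{\overline B_{R_*}(y)}u\le\zeta_2\ \text{ for every such ball in the domain of } u .
\end{equation}
Then
$$
|\{x\in B_R\mid u(x)\ge\zeta_1\}|\le C_0R^{-2}\|u\|_{H^1(B_{4R})}^2 .
$$
\end{proposition}

\begin{proof}
For a positive solution $\varphi$ of
\begin{equation}\label{lin}
-\Delta\varphi=(g'(u)+b)\varphi,
\end{equation}
put $\Psi:=\varphi^2\sum_i|\nabla(u_i/\varphi)|^2$. This function does not change if $\varphi$ is multiplied by a positive constant.

We first show that there are $\ell\ge2$ and $\delta>0$ with the following property. If $u$ and $\varphi>0$ solve their equations in $B_{2\ell}(y)$, if \eqref{noplat} holds there, and if $\|b\|_{L^p(B_{2\ell}(y))}\le\delta$, then
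\begin{equation}\label{gap}
u(y)\ge\zeta_1\quad\Longrightarrow\quad\int_{B_\ell(y)}\Psi\ge\delta .
\end{equation}
Suppose not, and take counterexamples $u_k,\varphi_k$ with $y=0$, $\ell=k$, $\delta=1/k$ and $\varphi_k(0)=1$. By Lemma \ref{loc}(i)--(iii), along a subsequence, $u_k\to v$ and $\varphi_k\to\varphi>0$ locally uniformly and in $H^1_{\rm loc}(\R^N)$. The limit $v$ solves $-\Delta v=g(v)$ in $\R^N$, satisfies \eqref{noplat}, and has $v(0)\ge\zeta_1$.

The gradient of $\nabla u_k/\varphi_k$ tends to zero in $L^2_{\rm loc}$. Hence $\nabla v=\varphi e$ for a constant vector $e$, so $v$ is constant or an increasing function of $x\cdot e$. In both cases $\sup v$ is a zero of $g$, and $v$ is arbitrarily close to $\sup v$ on some half-space. Since $\sup v\ge\zeta_1$ and $g>0$ on $[\zeta_1,\zeta_2]$, we get $\sup v>\zeta_2$. This contradicts \eqref{noplat} and proves \eqref{gap}.

Now let $R\ge R_1:=\max\{\ell,\delta^{-1/2}\}$ and let $u$ be as in the statement. By stability in $B_{4R}$, the first Dirichlet eigenvalue of $-\Delta-g'(u)-b$ in $B_{3R}$ is positive. So \eqref{lin} has a positive solution in $B_{3R}$ with boundary value $1$. Differentiating the equation for $u$, we find
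$$
-\dv\big(\varphi^2\nabla(u_i/\varphi)\big)=\varphi u\,\partial_ib .
$$
Take $\eta\in C_c^\infty(B_{3R})$ with $0\le\eta\le1$, $\eta=1$ on $B_{2R}$ and $|\nabla\eta|\le2/R$. Test with $\eta^2u_i/\varphi$, sum over $i$, and use Young's inequality. This gives
$$
\frac12\int\Psi\eta^2\le2\int|\nabla u|^2|\nabla\eta|^2-\int b\,\dv(\eta^2u\nabla u).
$$
For $y\in B_{3R}$, Lemma \ref{loc}(iii) gives $\|\dv(\eta^2u\nabla u)\|_{L^2(B_1(y))}\le C\|u\|_{L^2(B_2(y))}^2$. Also $\|b\|_{L^2(B_1(y))}\le CR^{-2}$, because $p\ge2$. Summing over a cover with bounded overlap, we obtain
$$
\int_{B_{2R}}\Psi\le CR^{-2}\|u\|_{H^1(B_{4R})}^2,
$$
with $C$ independent of $R$. Finally, integrate \eqref{gap} over $y\in E:=B_R\cap\{u\ge\zeta_1\}$. By Fubini's theorem, $\delta|E|\le|B_\ell|\int_{B_{2R}}\Psi$, and the assertion follows.
\end{proof}

\section{The case of the whole space}

In this section the assumptions of Theorem \ref{th1} or Theorem \ref{th2} are in force. In both cases $(f2)$ holds, so $\E$ is continuous on $H^1(\R^N)$. We put
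$$
\E_\infty(u):=\int\big(\tfrac12|\nabla u|^2-G(u)\big)\,dx,\qquad\text{so that}\qquad\E(u)=\E_\infty(u)-\frac12\int Wu^2\,dx .
$$

In case $(f3)$(b), take $\underline u\in C_c^\infty(B_{R_*})$ with $0\le\underline u\le\zeta_2$, $|\nabla\underline u|\le\zeta_2$, and $\underline u=\zeta_2$ on $B_{R_*-2}$. Then $\E_\infty(\underline u)=-G(\zeta_2)|B_{R_*}|+O(R_*^{N-1})$, and we fix $R_*>2$ so large that this is negative. Distant translates of $\underline u$ then have $\E<0$. Thus, in both cases of $(f3)$, the mountain pass level
$$
c:=\inf\big\{\max\E\circ\gamma\ \big|\ \gamma\in C([0,1],H^1(\R^N)),\ \gamma(0)=0,\ \E(\gamma(1))<0\big\}
$$
is finite.

Let $\vartheta$ be a smooth nonincreasing function with $\vartheta=1$ on $(-\infty,1]$ and $\vartheta=0$ on $[2,\infty)$. Put $f_n(s):=\vartheta(s/n)f(s)$, and define $F_n$, $g_n$ and $G_n$ accordingly. We consider the problem
\begin{equation}\label{app}
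-\Delta u=g_n(u)+W_nu\quad\text{on }\T_n,
\end{equation}
and denote its energy by $\E_n$.

Any path in the definition of $c$ can be approximated by a polygonal path with vertices in $C_c^\infty(\R^N)$. Along such a path, $\E_n\to\E$ uniformly. By Lemma \ref{form}(ii), Proposition \ref{basin} applies for large $n$, with $h=f_n$ and $b=W_n-\kappa^2$. It gives positive solutions $u_n$ of \eqref{app} with properties (i)--(iii). In particular,
\begin{equation}\label{level}
\limsup_{n\to\infty}\E_n(u_n)\le c .
\end{equation}
By $(f1)$, we have $-\Delta u_n\ge(W_n-C)u_n$, so Lemma \ref{loc}(ii) applies to $u_n$ with constants independent of $n$. From now on $n$ is assumed to be large.

\begin{lemma}\label{casea}
In case $(f3)${\rm(a)}, the norms $\|u_n\|_{H^1(\T_n)}$ and $\|u_n\|_{L^\infty}$ are bounded.
\end{lemma}

\begin{proof}
Fix $v\in C_c^\infty(\R^N)$ with $\E(v)<0$. By Proposition \ref{basin}(ii), we have $u_n<v$ at some point, which lies in $\supp v$. Lemma \ref{loc}(ii) then bounds $u_n$ in $L^1(B_R)$ for each fixed $R$.

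Since $\vartheta$ is nonincreasing, $F_n(s)$ is an average of values of $F$ on $[0,s]$. Hence $G_n(s)\le-\alpha s^2$ for some $\alpha>0$ independent of $n$. Now \eqref{level} and Lemma \ref{form}(i) give the bound in $H^1$, and Lemma \ref{loc}(iv) gives the bound in $L^\infty$.
\end{proof}

We turn to case $(f3)$(b). By \eqref{Wtail}, there is $R_0$ such that $\E_n(\underline u(\cdot-y))<0$ for all $y\in\T_n$ with $|y|\ge R_0$. Proposition \ref{basin}(ii) gives
\begin{equation}\label{dip}
\min\nolimits_{\overline B_{R_*}(y)}u_n\le\zeta_2\quad\text{for } |y|\ge R_0 .
\end{equation}
We apply Lemma \ref{loc}(ii) on these balls and on $B_{R_0+R_*}$, and obtain
\begin{equation}\label{Lt}
\sup_n\sup_{y\in\T_n}\|u_n\|_{L^t(B_1(y))}<\infty\quad\text{if } t\ge1 \text{ and } (N-2)t<N .
\end{equation}

\begin{lemma}\label{supb}
In case $(f3)${\rm(b)}, the norms $\|u_n\|_{L^\infty}$ are bounded.
\end{lemma}

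\begin{proof}
Under the assumptions of Theorem \ref{th1}, we have $-\Delta u_n\le(W_n+C+Cu_n^{q-1})u_n$. We can choose $t$ in \eqref{Lt} with $t/(q-1)>N/2$, and Lemma \ref{loc}(i) gives the assertion.

Under the assumptions of Theorem \ref{th2}, suppose that $u_n(y_n)\to\infty$ along a subsequence. We may assume that $(y_n)$ is bounded or that $|y_n|\to\infty$. In the second case we translate $u_n$ and $W_n$ so that $y_n$ becomes the origin. In both cases the lifts of the $u_n$ are unbounded on a compact subset of $\R^N$.

Pass to the subsequence of Remark \ref{one}. Let $Z$ consist of $a_1,\dots,a_k$ and of the exceptional point $x_*$, if there is one. Near any point outside $Z$, the $W_n$ are uniformly bounded and the $u_n$ are stable. Proposition \ref{stab1}, rescaled, and \eqref{Lt} bound $u_n$ in $H^1$ near that point. By Lemma \ref{loc}(iv) and elliptic regularity, $(u_n)$ is bounded in $C^1_{\rm loc}(\R^N\setminus Z)$.

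Let $x_0\in Z$. Choose $B:=B_\rho(x_0)$ so that $B_{3\rho}(x_0)$ contains no other point of $Z$. Take $\chi\in C_c^\infty(B_{2\rho}(x_0))$ with $0\le\chi\le1$ and $\chi=1$ on $B$. By Proposition \ref{basin}(ii), $\E_n((1-\chi)u_n)\ge0$. Together with \eqref{level} and the bounds on $B_{2\rho}(x_0)\setminus B$, this gives
$$
\int_B\big(\tfrac12|\nabla u_n|^2-G_n(u_n)-\tfrac12W_nu_n^2\big)\le\E_n(u_n)-\E_n((1-\chi)u_n)+C\le C .
$$
Multiply \eqref{app} by $(x-x_0)\cdot\nabla u_n$ and integrate over $B$, without integrating the potential term by parts. The boundary terms are bounded, so
$$
\int_B|\nabla u_n|^2=N\int_B\big(\tfrac12|\nabla u_n|^2-G_n(u_n)\big)+\int_BW_nu_n\,(x-x_0)\cdot\nabla u_n+O(1).
$$
By \eqref{coul}, we have $|x-x_0||W_n|\le C$ on $B$. Therefore
$$
\int_B|\nabla u_n|^2\le C+C\int_B(1+|W_n|)u_n^2 .
$$
By \eqref{ehr} on $B$ and \eqref{Lt}, the last term is at most $\frac12\int_B|\nabla u_n|^2+C$. So $(u_n)$ is bounded in $H^1(B)$, and by Lemma \ref{loc}(iv) it is uniformly bounded near $x_0$. Thus $(u_n)$ is bounded on every compact set, a contradiction.
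\end{proof}

\begin{lemma}\label{vol}
In case $(f3)${\rm(b)}, the norms $\|u_n\|_{H^1(\T_n)}$ are bounded.
\end{lemma}

\begin{proof}
By Lemma \ref{supb}, we have $u_n\le M$, so $g_n=g$ on the range of $u_n$. Let $C_0,R_1$ be given by Proposition \ref{stab2}, fix $R\ge R_1$, and let $n>4R$. Choose a maximal $R$-separated set $\{y_j\}$ in $\T_n$. The balls $B_R(y_j)$ cover $\T_n$, and each ball $B_{4R}(y_j)$ meets at most $C(N)$ of the others.

The balls $B_{4R}(y_j)$ in which $u_n$ is unstable intersect pairwise, by Proposition \ref{basin}(iii). So there are at most $C(N)+1$ of them. By \eqref{Wtail} and \eqref{dip}, the other hypotheses of Proposition \ref{stab2} hold in $B_{4R}(y_j)$ as soon as $|y_j|$ exceeds a constant that is independent of $n$. Summing over $j$, we get
$$
|\{u_n\ge\zeta_1\}|\le CR^{-2}\|u_n\|_{H^1(\T_n)}^2+C_R,
$$
where $C$ is independent of $R$. By \eqref{Gneg} and Lemma \ref{form}(i), for every $\ve>0$,
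\begin{align*}
\E_n(u_n)&\ge\tfrac12\|\nabla u_n\|_{L^2}^2+\alpha\|u_n\|_{L^2}^2-C|\{u_n\ge\zeta_1\}|-\tfrac12\int|W_n|u_n^2\\
&\ge\big(\min\{\tfrac12,\alpha\}-CR^{-2}-\ve\big)\|u_n\|_{H^1(\T_n)}^2-C_{R,\ve}.
\end{align*}
We take $R$ large and $\ve$ small, and use \eqref{level}.
\end{proof}

The attractiveness of $V$ is used only in the next lemma. The paths in its proof are those of Jeanjean and Tanaka \cite{JT2}.

\begin{lemma}\label{path}
Suppose that $W$ is not zero almost everywhere. If $v\in H^1(\R^N)\cap L^\infty(\R^N)$ is a positive solution of $-\Delta v=g(v)$, then $c<\E_\infty(v)$.
\end{lemma}

\begin{proof}
Since $g'(0)<0$, the function $v$ decays exponentially. Put $K:=\|\nabla v\|_{L^2}^2$. The Pohozaev identity gives $\int G(v)=\frac{N-2}{2N}K$, so $\E_\infty(v)=K/N>0$. We construct a path $\gamma$ of functions $\theta v(\cdot/t)$ that starts at zero, ends where $\E_\infty<0$, and satisfies $\E_\infty\le\E_\infty(v)$ throughout.

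If $N\ge3$, we take $\theta=1$ and let $t$ run from $0$ to a large number. This works because
$$
\E_\infty(v(\cdot/t))=\Big(\frac{t^{N-2}}2-\frac{N-2}{2N}\,t^N\Big)K .
$$
If $N=2$, then $\E_\infty(\theta v(\cdot/t))=\frac12\theta^2K-t^2\Gamma(\theta)$, where $\Gamma(\theta):=\int G(\theta v)$. We have $\Gamma(1)=0$, $\Gamma'(1)=K$, and $|\Gamma'(\theta)|\le C\theta$ on $[0,1]$. Choose $\theta_1>1$ with $\Gamma'\ge K/2$ on $[1,\theta_1]$, and then $t_0>0$ small and $t_1$ large. The path has three pieces. First $\theta$ runs from $0$ to $1$ with $t=t_0$, and the energy increases. Then $t$ runs from $t_0$ to $t_1$, and the energy is constant. Finally $\theta$ runs from $1$ to $\theta_1$, and the energy decreases to a negative value.

Under $(A1)$, we have $\E<\E_\infty$ at every nonzero point of $\gamma$. Hence $c\le\max\E\circ\gamma<\E_\infty(v)$.

Under $(A2)$, we translate $\gamma$ by $y$. As $|y|\to\infty$, we have $\E-\E_\infty\to0$ uniformly along the translated path. So it is enough to show that $\int Ww(\cdot-y)^2>0$, for large $|y|$, for all points $w$ of $\gamma$ with $\E_\infty(w)\ge\E_\infty(v)/2$. With uniform constants $c_1,C,a>0$, these points satisfy $w\ge c_1$ on $B_1$ and $w\le Ce^{-a|x|}$. By $(A2)$ with $\ve=a$,
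$$
\int Ww(\cdot-y)^2\ge c_2e^{-a|y|}-Ce^{-2a|y|}
$$
for some $c_2>0$ and all large $|y|$. This is positive when $|y|$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
By Lemmas \ref{casea}--\ref{vol}, the $u_n$ are bounded in $H^1(\T_n)$ and in $L^\infty$. Let $y_n$ be a maximum point of $u_n$. Lemma \ref{form}(ii) gives $c_0\|u_n\|_{H^1}^2\le\int f(u_n)u_n$. Since $f'(0)=0$, it follows that $u_n(y_n)\ge\delta_0$ for some $\delta_0>0$. By Lemma \ref{loc}(iii), any sequence of translates of the $u_n$ has a subsequence that converges, locally uniformly and in $H^1_{\rm loc}$, to a function in $H^1(\R^N)\cap L^\infty(\R^N)$.

Suppose first that $(y_n)$ has a bounded subsequence. Then a subsequence of $(u_n)$ converges to a nonzero solution $u\ge0$ of $(E)_\lambda$, which is positive by Lemma \ref{loc}(ii). Since $(-\Delta+V)u=\lambda u+f(u)\in L^2(\R^N)$, we have $u\in H^2(\R^N)$.

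Suppose now that $|y_n|\to\infty$. By \eqref{Wtail}, a subsequence of $u_n(y_n+\cdot)$ converges to a positive solution $v$ of $-\Delta v=g(v)$. If $W=0$ almost everywhere, then $v$ is the required solution. Otherwise put $\chi_R(x):=\vartheta(|x|/R)$. By Proposition \ref{basin}(ii),
$$
\E_n(u_n)\ge\E_n(u_n)-\E_n\big((1-\chi_R(\cdot-y_n))u_n\big).
$$
The right-hand side is an integral over $B_{2R}(y_n)$, and it converges to $\E_\infty(v)-\E_\infty((1-\chi_R)v)$. Letting $R\to\infty$ and using \eqref{level}, we get $\E_\infty(v)\le c$. This contradicts Lemma \ref{path}.
\end{proof}

\section{The case of a bounded domain}

\begin{proof}[Proof of Theorem \ref{th3}]
\emph{Step 1: approximation.} Replacing $V$ and $f(s)$ by $V-\lambda$ and $f(s)-\lambda s$ for a suitable $\lambda$, we may assume that $\mu_1>0$ and $\limsup_{s\to0^+}f(s)/s\le0$.

We may also assume that $f(s)/s$ is bounded from below. If it is not, choose $s_0>\max\underline u$ with $f(s_0)\le-\|V\|_{L^\infty}s_0$, and replace $f(s)$ by $f(s_0)s/s_0$ for $s\ge s_0$. Testing with $(u-s_0)^+$ shows that positive solutions of the new problem satisfy $u\le s_0$, so they solve \eqref{dir}.

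Choose $V_n\in C^\infty(\overline\Omega)$, uniformly bounded and converging to $V$ almost everywhere. The forms of $-\Delta+V_n$ are uniformly coercive on $H_0^1(\Omega)$ for large $n$. By cutting off and smoothing $f(s)/s$, we find $f_n\in C_c^\infty((0,\infty))$ such that $f_n\to f$ locally uniformly on $[0,\infty)$ and, for some $\Lambda>0$,
\begin{equation}\label{fn}
-\Lambda s\le f_n(s)\le f^+(s)+s/n,\quad s\ge0 .
\end{equation}
Let $\E_n$ be the energy of $-\Delta u+V_nu=f_n(u)$. For large $n$ we have $\E_n(\underline u)<0$, and Proposition \ref{basin} gives a positive solution $u_n$. Using the path $t\underline u$, we get $0\le\E_n(u_n)\le C$.

By Proposition \ref{basin}(ii), we have $u_n<\underline u$ at some point of $\supp\underline u$. Lemma \ref{loc}(ii), applied along chains of balls, shows that $(u_n)$ is bounded in $L^1_{\rm loc}(\Omega)$.

We claim that $A_n:=\|\nabla u_n\|_{L^2}$ is bounded. Suppose that $A_n\to\infty$ along a subsequence. Then $u_n/A_n$ tends to zero weakly in $H^1_0(\Omega)$, so $\|u_n\|_{L^2}=o(A_n)$. Along a further subsequence, as measures on $\overline\Omega$,
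$$
A_n^{-2}\,\nabla u_n\otimes\nabla u_n\,dx\rightharpoonup\mu,\qquad A_n^{-2}\big(F_n(u_n)+\Lambda u_n^2\big)\,dx\rightharpoonup\nu .
$$
Here $\mu=(\mu_{ij})$ is positive semidefinite, and its trace $m$ is a probability measure. By \eqref{fn} and the bounds on the energy, $\nu\ge0$ and $\nu(\overline\Omega)=1/2$. We shall show that $m=0$.

\emph{Step 2: $\nu=m/2$.} Let $0\le\psi\le\chi\le1$ be smooth functions with $\chi=1$ on $\supp\psi$. Then
$$
F_n(\chi u_n)+\Lambda u_n^2\ge\psi\,\big(F_n(u_n)+\Lambda u_n^2\big).
$$
Since $\E_n(\chi u_n)\ge0$, we obtain $\int\psi\,d\nu\le\frac12\int\chi^2\,dm$. Letting $\psi$ and $\chi$ tend to the indicator function of a closed set shows that $\nu\le m/2$. The two measures have the same mass, so they are equal.

\emph{Step 3: domain variations.} Let $Y\in C^1(\overline\Omega,\R^N)$ be tangent to $\partial\Omega$. Multiplying the equation by $Y\cdot\nabla u_n$ gives
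$$
\int_\Omega\Big(DY\,\nabla u_n\cdot\nabla u_n-\big(\tfrac12|\nabla u_n|^2-F_n(u_n)\big)\dv Y\Big)=-\int_\Omega V_nu_n\,Y\cdot\nabla u_n=o(A_n^2).
$$
By Step 2, it follows that
\begin{equation}\label{stat}
\sum_{i,j}\int_{\overline\Omega}\partial_iY_j\,d\mu_{ij}=0 .
\end{equation}

For each $x_0\in\overline\Omega$ there is a smooth field $Y_0$ near $x_0$, tangent to $\partial\Omega$, with $Y_0(x_0)=0$ and $DY_0(x_0)=I$. At an interior point we take $x-x_0$. At a boundary point we take the radial field in a chart that flattens the boundary. Insert $Y=\vartheta(|x-x_0|/\tau)Y_0$ in \eqref{stat}, with $\vartheta$ as in Section 5. As $\tau\to0$, the matrix $DY$ stays bounded and tends pointwise to $\mathbf 1_{\{x_0\}}I$. Hence $m$ has no atoms.

Next, let $d$ be the distance to $\partial\Omega$, and insert $Y=\vartheta(d/\tau)\,d\,\nabla d$. As $\tau\to0$, the matrix $DY$ stays bounded and tends pointwise to $\mathbf 1_{\partial\Omega}\nabla d\otimes\nabla d$. So the nonnegative measure $m_\perp:=\sum_{i,j}\partial_id\,\partial_jd\,\mu_{ij}$, defined near $\partial\Omega$, satisfies
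\begin{equation}\label{normal}
m_\perp(\partial\Omega)=0 .
\end{equation}

\emph{Step 4: stability.} Pass to the subsequence of Remark \ref{one}. Let $x_1\in\overline\Omega$ be any point other than the exceptional one, and let $u_n$ be stable in $\Omega\cap B_{2\rho}(x_1)$, with $\rho\le1$. By Proposition \ref{stab1}, rescaled,
\begin{equation}\label{cacc}
\int_{B_r(y)}|\nabla u_n|^2\le Cr^{-2}\int_{B_{2r}(y)}u_n^2\quad\text{whenever } B_{2r}(y)\subset\Omega\cap B_{2\rho}(x_1).
\end{equation}
If $x_1\in\Omega$, this shows that $m$ vanishes near $x_1$.

Let $x_1\in\partial\Omega$ and let $\tau<\rho$ be small. By the Vitali covering lemma, the set $\Omega\cap B_\rho(x_1)\cap\{d<\tau\}$ is covered by balls $B_{d(y)/4}(y)$, centered in it, whose doubles have bounded overlap. We sum \eqref{cacc} over these balls, and then apply the one-dimensional Hardy inequality along the normals to $\partial\Omega$:
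$$
\int_{\Omega\cap B_\rho(x_1)\cap\{d<\tau\}}|\nabla u_n|^2\le C\int_{\{d<2\tau\}}\frac{u_n^2}{d^2}\le C\int_{\{d<2\tau\}}|\nabla d\cdot\nabla u_n|^2 .
$$
Here $C$ is independent of $n$ and $\tau$. Dividing by $A_n^2$ and passing to the limit, we get
$$
m(\partial\Omega\cap B_\rho(x_1))\le C\,m_\perp(\{d\le2\tau\}).
$$
By \eqref{normal}, the right-hand side tends to zero with $\tau$.

Thus $m$ is supported in at most one point. Since it has no atoms, $m=0$. This contradiction shows that $(u_n)$ is bounded in $H_0^1(\Omega)$.

\emph{Step 5: the limit.} Extended by zero, $u_n$ satisfies $-\Delta u_n\le Cu_n+f^+(u_n)$ in $\R^N$. By Lemma \ref{loc}(iv), $(u_n)$ is bounded in $L^\infty(\Omega)$, and hence in $W^{2,r}(\Omega)$ for every finite $r$. A subsequence converges in $C^1(\overline\Omega)$ to a solution $u\ge0$ of \eqref{dir}. Uniform coercivity, \eqref{fn} and $f^+(s)=o(s)$ at zero imply that $\max u_n$ is bounded away from zero. Hence $u\ne0$, and $u>0$ by the strong maximum principle.
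\end{proof}

\begin{remark}\label{ex}
Theorem \ref{th3} does not extend to nonlinearities that depend on $x$. Let $N\ge3$, let $(N-2)/2<\beta<N-2$, and put $q:=1+2/\beta$, so that $1<q<(N+2)/(N-2)$. Define
$$
f(x,s):=\beta s^q\max\big\{N-(\beta+2)|x|^2s^{2/\beta},\ N-2-\beta\big\},\quad s\ge0 .
$$
Then $\beta(N-2-\beta)s^q\le f(x,s)\le\beta Ns^q$. So the Dirichlet problem for $-\Delta u=f(x,u)$ in $B_1$ is superlinear and subcritical, and it has the mountain pass geometry.

Suppose that it has a positive solution $u$. Since $f$ is locally Lipschitz and nonincreasing in $|x|$, the solution is classical and radial \cite{GNN,BN}. A direct computation shows that $(\ve^2+|x|^2)^{-\beta/2}$ solves the same equation for every $\ve>0$. By uniqueness for the radial initial value problem, $u$ is the function of this family with $\ve^{-\beta}=u(0)$. But that function does not vanish on $\partial B_1$. Hence there is no positive solution.
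\end{remark}

\begin{thebibliography}{99}

\bibitem{AR} A. Ambrosetti, P. H. Rabinowitz, \emph{Dual variational methods in critical point theory and applications}, J. Funct. Anal. 14 (1973), 349--381.

\bibitem{AC} L. Ambrosio, X. Cabr\'e, \emph{Entire solutions of semilinear elliptic equations in $\R^3$ and a conjecture of De Giorgi}, J. Amer. Math. Soc. 13 (2000), 725--739.

\bibitem{AP} A. Azzollini, A. Pomponio, \emph{On the Schr\"odinger equation in $\R^N$ under the effect of a general nonlinear term}, Indiana Univ. Math. J. 58 (2009), 1361--1378.

\bibitem{BCN} H. Berestycki, L. Caffarelli, L. Nirenberg, \emph{Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa 25 (1997), 69--94.

\bibitem{BGK} H. Berestycki, T. Gallou\"et, O. Kavian, \emph{\'Equations de champs scalaires euclidiens non lin\'eaires dans le plan}, C. R. Acad. Sci. Paris 297 (1983), 307--310.

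\bibitem{BL} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations, I}, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{BN} H. Berestycki, L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{BK} H. Brezis, T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton, J. Serra, \emph{Stable solutions to semilinear elliptic equations are smooth up to dimension 9}, Acta Math. 224 (2020), 187--252.

\bibitem{CK1} A. \'Cwiszewski, P. Kokocki, \emph{Standing waves for Schr\"odinger equations with Kato--Rellich potentials}, arXiv preprint, 2023.

\bibitem{CK2} A. \'Cwiszewski, P. Kokocki, \emph{Standing waves for Schr\"odinger equations with Kato class potentials and $L^\infty$-bounded nonlinearities}, arXiv:2609.03098.

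\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions, R. D. Nussbaum, \emph{A priori estimates and existence of positive solutions of semilinear elliptic equations}, J. Math. Pures Appl. 61 (1982), 41--63.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Ho} H. Hofer, \emph{A note on the topological degree at a critical point of mountainpass-type}, Proc. Amer. Math. Soc. 90 (1984), 309--315.

\bibitem{HLLZ} C. Huang, R. Li, J. Luo, X. Zhang, \emph{Existence and multiplicity of radial solutions for higher order logarithmic and infinite mass Schr\"odinger equations}, arXiv:2611.30251.

\bibitem{J} L. Jeanjean, \emph{On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$}, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 787--809.

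\bibitem{JT1} L. Jeanjean, K. Tanaka, \emph{A positive solution for an asymptotically linear elliptic problem on $\R^N$ autonomous at infinity}, ESAIM Control Optim. Calc. Var. 7 (2002), 597--614.

\bibitem{JT2} L. Jeanjean, K. Tanaka, \emph{A remark on least energy solutions in $\R^N$}, Proc. Amer. Math. Soc. 131 (2003), 2399--2408.

\bibitem{JT3} L. Jeanjean, K. Tanaka, \emph{A positive solution for a nonlinear Schr\"odinger equation on $\R^N$}, Indiana Univ. Math. J. 54 (2005), 443--464.

\bibitem{L1} P.-L. Lions, \emph{On the existence of positive solutions of semilinear elliptic equations}, SIAM Rev. 24 (1982), 441--467.

\bibitem{L2} P.-L. Lions, \emph{Structure of the set of steady-state solutions and asymptotic behaviour of semilinear heat equations}, J. Differential Equations 53 (1984), 362--386.

\bibitem{MS} O. H. Miyagaki, M. A. S. Souto, \emph{Superlinear problems without Ambrosetti and Rabinowitz growth condition}, J. Differential Equations 245 (2008), 3628--3638.

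\bibitem{P} M. Prizzi, \emph{On admissibility for parabolic equations in $\R^n$}, Fund. Math. 176 (2003), 261--275.

\bibitem{QS} P. Quittner, Ph. Souplet, \emph{Superlinear Parabolic Problems}, 2nd ed., Birkh\"auser, 2019.

\bibitem{R} P. H. Rabinowitz, \emph{On a class of nonlinear Schr\"odinger equations}, Z. Angew. Math. Phys. 43 (1992), 270--291.

\bibitem{SZ} P. Sternberg, K. Zumbrun, \emph{Connectivity of phase boundaries in strictly convex domains}, Arch. Rational Mech. Anal. 141 (1998), 375--400.

\bibitem{St} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988), 19--64.

\bibitem{T} N. S. Trudinger, \emph{Linear elliptic operators with measurable coefficients}, Ann. Scuola Norm. Sup. Pisa 27 (1973), 265--308.

\end{thebibliography}

\end{document}
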